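\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MAX}{\text{\normalfont\texttt{MAX}}}
\newcommand{\AVG}{\text{\normalfont\texttt{AVG}}}

\begin{document}
\allowdisplaybreaks

\title{\bf The Exact Distortion of Deterministic\\ Distributed Metric Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections in which agents and alternatives lie in a metric space, each district of agents selects a representative alternative, and the winner is computed from the preferences of the representatives. Anshelevich, Filos-Ratsikas and Voudouris proposed four objectives for this setting and asked for the best distortion that deterministic mechanisms can achieve. We settle all remaining cases of their question. For ordinal mechanisms, the answer is $11$ for the average-of-average cost and $7$ for the average-of-max cost; the previous lower bounds were $7$ and $2+\sqrt5$. For cardinal mechanisms, it is $3$ for the max-of-average and max-of-max costs; the previous lower bound was $1+\sqrt2$. We also determine the optimal distortion for all four objectives when the winner must be one of the representatives. This restriction costs nothing for ordinal mechanisms, but it raises the cardinal distortion from $3$ to $5$ when costs are averaged over the districts.
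\end{abstract}

\section{Introduction}\label{sec:intro}
Many collective decisions are made in two rounds. Each district of an electorate first settles on one alternative, and these local choices are then combined into a final outcome. The second round has no access to the individual agents, so the outcome can be poor even when both rounds use good voting rules. The standard measure of this loss is the \emph{distortion} \citep{PR06}, the worst-case ratio between the cost of the outcome and the cost of the best alternative.

\citet{AFV22} studied this process for agents whose costs are distances in an arbitrary metric space. Their main theorem says that voting rules with distortion $\alpha$ within the districts and $\beta$ over them combine into a mechanism with distortion at most $\alpha+\beta+\alpha\beta$. This gives distortion $3$ when distances are known and $11$ when only rankings are known. Their lower bounds come from the real line, and in most cases they do not match these guarantees.

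There is a natural reason to hope for better mechanisms. The composition theorem treats the two rounds separately, whereas a designer can coordinate them: the districts can lean towards certain alternatives, and the second round can compensate. On the line, this is how several of the optimal mechanisms work \citep{AFV22,V23}. In this paper we show that, in general metric spaces, no such coordination improves on the known guarantees.

\subsection{Our Contributions}
We consider the objectives $F\circ G$ with $F,G\in\{\AVG,\MAX\}$, where $G$ aggregates distances within a district and $F$ aggregates the district costs. A mechanism is \emph{cardinal} if it sees distances and \emph{ordinal} if it sees rankings. It is \emph{representative-selecting} if its winner is always the representative of some district. Table~\ref{table:results} gives the optimal distortion of deterministic mechanisms in every case.

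\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||c|c|c|c|}
\cline{2-5}
& \multicolumn{2}{c|}{All mechanisms} & \multicolumn{2}{c|}{Representative-selecting}\\ \cline{2-5}
& Cardinal & Ordinal & Cardinal & Ordinal\\ \hline\hline
\multicolumn{1}{|c||}{$\AVG\circ\AVG$} & $3$ & $\mathbf{11}$ {\scriptsize$[7,11]$} & $\mathbf 5$ {\scriptsize$[3,5]$} & $\mathbf{11}$ {\scriptsize$[7,19]$}\\ \hline
\multicolumn{1}{|c||}{$\AVG\circ\MAX$} & $3$ & $\mathbf 7$ {\scriptsize$[2+\sqrt5,7]$} & $\mathbf 5$ {\scriptsize$[3,5]$} & $\mathbf 7$ {\scriptsize$[2+\sqrt5,19]$}\\ \hline
\multicolumn{1}{|c||}{$\MAX\circ\MAX$} & $\mathbf 3$ {\scriptsize$[1+\sqrt2,3]$} & $3$ & $\mathbf 3$ {\scriptsize$[1+\sqrt2,3]$} & $3$\\ \hline
\multicolumn{1}{|c||}{$\MAX\circ\AVG$} & $\mathbf 3$ {\scriptsize$[1+\sqrt2,3]$} & $5$ & $\mathbf 3$ {\scriptsize$[1+\sqrt2,3]$} & $5$\\ \hline
\end{tabular}
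\caption{The optimal distortion in general metric spaces. Bold values are determined in this paper, and the brackets show the previously stated bounds. The other values follow from \citet{FV21}, \citet{AFV22} and \citet{AKNPS25}.}
\label{table:results}
\end{table}

Our main result is the pair of ordinal lower bounds, $11$ and $7$ (Theorem~\ref{thm:main}). They hold for districts of only two agents, and they assume neither anonymity nor neutrality. Together with Theorem~\ref{thm:upper}, they also give the dependence on the number $k$ of districts: the optimal guarantees are $11-\Theta(1/k)$ and $7-\Theta(1/k)$.

The difficulty is to make both rounds fail on the same instance. We give the representatives cyclic preferences, so that every possible winner $w$ has a rival $o$ that almost all of them prefer. For $w$ to be costly, the agents must rank it last. This reveals $w$ to the districts, which may then adapt their choices to it. We use Ramsey's theorem to find alternatives on which all such adaptations follow a fixed pattern, and then build a cycle that works for every pattern. For $\AVG\circ\AVG$, we give a second proof in which polynomially many alternatives and agents force distortion $11-\varepsilon$ (Theorem~\ref{thm:poly}).

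For cardinal mechanisms, three alternatives suffice for the lower bound of $3$ (Theorem~\ref{thm:cardinal}). For representative-selecting mechanisms, a short refinement of the composition argument reduces the ordinal upper bound from $19$ to $11$ and $7$ (Corollary~\ref{cor:upper}), and a construction from finite geometry gives the cardinal lower bound of $5$ (Theorem~\ref{thm:five}).

\subsection{Related Work}
Metric distortion was introduced by \citet{ABEPS18}, who proved that deterministic ordinal rules have distortion at least $3$. \citet{GHS20} matched this bound with the \textsc{PluralityMatching} rule, and \citet{KK22} later found a simpler rule with the same guarantee. Cyclic profiles are a standard source of lower bounds in this literature.

The distortion of distributed voting was first analyzed by \citet{FMV20} for normalized utilities, and by \citet{FV21} for agents on a line. Our model and objectives are those of \citet{AFV22}, who left the gaps between their bounds as an open problem. \citet{V23} closed the gaps for the line.

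The closest work to ours is that of \citet{AKNPS25}. Besides studying randomized mechanisms, they proved three results on deterministic ordinal mechanisms in general metrics: an upper bound of $7$ for $\AVG\circ\MAX$, an upper bound of $3$ for $\MAX\circ\MAX$, and a lower bound of $5$ for $\MAX\circ\AVG$. They introduced the \emph{bias tournament}, which records the choices of an in-district rule on two agents who disagree only about their top two alternatives. We borrow this device. Their arguments use a vertex of large in-degree in a single tournament; we need to control a family of tournaments at once, one for each possible winner.

\section{Preliminaries}\label{sec:prelim}
An instance $I=(N,A,D,\delta)$ has a finite set $N$ of agents, a set $A$ of $m$ alternatives, and a set $D$ of $k$ districts, which partition $N$ into nonempty sets $N_d$. Agents and alternatives occupy points of a metric space with distance $\delta$, and several of them may share a point. A ranking of $A$ is \emph{consistent} with a point if it lists the alternatives by nondecreasing distance from that point. The ordinal preference of an agent or an alternative is a ranking consistent with its location, and its cardinal preference is its vector of distances to $A$. As usual, ties may be broken arbitrarily.

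Following \citet{AFV22}, a deterministic \emph{distributed mechanism} consists of two rules.
\begin{itemize}
\item The \emph{in-district rule} maps the list of preferences of the agents in a district $d$ to a representative $y_d\in A$. The same rule is used in every district.
\item The \emph{over-districts rule} maps the list of representatives, their preferences over all of $A$, and the district sizes to a winner $w\in A$. If there is only one district, its representative wins.
\end{itemize}
Both rules may depend on the names of the alternatives and on the order of their inputs. In our cardinal lower bounds, both rules may also know all distances between alternatives.

\subsection{Objectives and Distortion}
For $G\in\{\AVG,\MAX\}$, let $c_d(x)$ be the average or the maximum, respectively, of $\delta(i,x)$ over $i\in N_d$. For $F\in\{\AVG,\MAX\}$, let $(F\circ G)(x)$ be the average or the maximum of $c_d(x)$ over $d\in D$. The triangle inequality gives
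\begin{equation}\label{eq:triangle}
|c_d(x)-c_d(z)|\le\delta(x,z)\le c_d(x)+c_d(z)\qquad\text{for all }x,z\in A.
\end{equation}
The \emph{ratio} of a mechanism on an instance with winner $w$ is $(F\circ G)(w)/\min_{x\in A}(F\circ G)(x)$. Its \emph{$(F\circ G)$-distortion} is the supremum of this ratio over all instances.

\subsection{Tools}
We use two known results. In the first, $\mathrm{top}(i)$ is the alternative that voter $i$ ranks first.

\begin{lemma}[\citealp{GHS20}]\label{lem:GHS}
For every profile of rankings, there are an alternative $w$ and a permutation $\pi$ of the voters such that each voter $i$ ranks $w$ weakly above $\mathrm{top}(\pi(i))$. The rule \textsc{PluralityMatching} returns such an alternative. In every consistent metric, its total distance to the voters is at most $3$ times that of any alternative.
\end{lemma}

\begin{lemma}[\citealp{R30}]\label{lem:ramsey}
For all positive integers $r,c,s$ there is an $m$ such that, whenever the $r$-element subsets of an $m$-element set are colored with $c$ colors, some $s$-element subset has all its $r$-element subsets of the same color.
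\end{lemma}

\section{A Refined Composition Result}\label{sec:upper}
We begin with the upper bounds. Call an in-district rule \emph{$(\alpha,\rho)$-accurate} if it always satisfies
\[
c_d(y_d)\le\alpha\, c_d(x)\quad\text{and}\quad\delta(y_d,x)\le\rho\, c_d(x)\qquad\text{for all }x\in A.
\]
By \eqref{eq:triangle}, the first inequality implies the second with $\rho=\alpha+1$. This is the value used in the composition theorem of \citet{AFV22}; the bound of $7$ of \citet{AKNPS25} corresponds to a smaller value for $G=\MAX$. We use three in-district rules.
\begin{itemize}
\item For either $G$, the cardinal rule that minimizes $c_d$ is $(1,2)$-accurate.
\item For $G=\AVG$, \textsc{PluralityMatching} is $(3,4)$-accurate.
\item For $G=\MAX$, choosing the favorite alternative of the first agent $i$ is $(3,2)$-accurate. Indeed, $\delta(y_d,x)\le 2\delta(i,x)\le2c_d(x)$, and then $c_d(y_d)\le3c_d(x)$ by \eqref{eq:triangle}.
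\end{itemize}
\citet{AFV22} lose a factor of $2$ in the second round when the winner has to be a representative. The matching in Lemma~\ref{lem:GHS} avoids this loss, because it also compares the winner with alternatives that are not on the ballot.

\begin{tcolorbox}[title={$(\alpha,\rho)$-in-matching-over mechanisms},colback=white]
\begin{enumerate}[leftmargin=*]
\item Select the representatives with an $(\alpha,\rho)$-accurate rule.
\item Run \textsc{PluralityMatching} with one voter $y_d$ for each district $d$, after restricting all rankings to the set of representatives.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:upper}
On instances with $k$ districts, an $(\alpha,\rho)$-in-matching-over mechanism has ratio at most $\frac{k(\alpha+2\rho)+1}{k+1}$ for $\AVG\circ G$, and at most $1+\rho$ for $\MAX\circ G$.
\end{theorem}

\begin{proof}
Let $o$ be optimal, and let $d^*$ be a district represented by the winner $w$. For every district $d$,
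\begin{equation}\label{eq:direct}
c_d(w)\le c_d(o)+\delta(w,o)\le c_d(o)+\rho\,c_{d^*}(o).
\end{equation}
This proves the bound for $\MAX\circ G$.

The favorite representative of $y_d$ is at distance $0$ from $y_d$. Hence Lemma~\ref{lem:GHS} gives a permutation $\pi$ of $D$ such that
\begin{equation}\label{eq:matching}
\delta(y_d,w)\le\delta(y_d,y_{\pi(d)})\le\rho\,c_d(o)+\rho\,c_{\pi(d)}(o).
\end{equation}
Write $C=\sum_d c_d(o)$. Since $\delta(y_{d^*},w)=0$, we have
\[
\sum_d c_d(w)\le\sum_d c_d(y_d)+\sum_{d\ne d^*}\delta(y_d,w)\le(\alpha+2\rho)C-\rho\,c_{d^*}(o).
\]
Summing \eqref{eq:direct} gives $\sum_d c_d(w)\le C+k\rho\,c_{d^*}(o)$. Adding $k$ times the previous inequality cancels $c_{d^*}(o)$ and proves the bound for $\AVG\circ G$.
\end{proof}

\begin{corollary}\label{cor:upper}
With $k$ districts, there are ordinal representative-selecting mechanisms with ratio at most $11-\frac{10}{k+1}$ for $\AVG\circ\AVG$, $7-\frac6{k+1}$ for $\AVG\circ\MAX$, $3$ for $\MAX\circ\MAX$, and $5$ for $\MAX\circ\AVG$. There are cardinal representative-selecting mechanisms with ratio at most $5-\frac4{k+1}$ for $\AVG\circ G$, and $3$ for $\MAX\circ G$.
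\end{corollary}

\section{Matching Lower Bounds for General Metric Spaces}\label{sec:lower}
The bounds in this section apply to mechanisms that may output any alternative, and hence also to representative-selecting ones.

\subsection{Ordinal Mechanisms}
We prepare the main theorem with three lemmas. The first extends the unanimity lemma of \citet{AFV22} from single alternatives to sets.

\begin{lemma}\label{lem:top}
Consider an ordinal mechanism with finite distortion. If all agents of a district rank a nonempty set $S$ above $A\setminus S$, then the representative of the district belongs to $S$.
\end{lemma}

\begin{proof}
Let this district be the whole instance. Put any two members of $N\cup S$ at distance $1$, and every other pair at distance $L\ge1$. This metric is consistent with the rankings. A representative outside $S$ would win and have ratio $L$, which can be arbitrarily large.
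\end{proof}

Fix a linear order $<$ on $A$. For $w\in W\subseteq A$ and distinct $a,b\in A\setminus W$, define the ranking
\[
\sigma_{W,w}(a,b):\qquad a\ \succ\ b\ \succ\ A\setminus(W\cup\{a,b\})\ \succ\ W\setminus\{w\}\ \succ\ w,
\]
where each set is listed according to $<$.

Now let $Y\subseteq A$ be a set of intended representatives, and suppose each $y\in Y$ has a ranking $\succ_y$ that begins with $y$. We call $(w,W,o)$ a \emph{trap} if $w\in W\subseteq A$, $o\in A\setminus(Y\cup W)$, and the following hold:
\begin{enumerate}[label=(T\arabic*),leftmargin=3.5em]
\item Every $y\in Y\setminus W$ ranks $o$ above $w$ and above all of $Y\setminus\{y\}$.
\item If $w\in Y$, then $w$ ranks all of $Y$ above $o$.
\end{enumerate}
The next lemma turns a trap into a metric in which $o$ is good and $w$ is bad.

\begin{lemma}\label{lem:trap}
For every trap $(w,W,o)$, there is a metric $\delta$ on $A$ and additional points $x_y$, $y\in Y\setminus W$, with the following properties:
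\begin{enumerate}[label=(\alph*)]
\item For each $y\in Y$, the ranking $\succ_y$ is consistent with the point $y$.
\item For each $y\in Y\setminus W$, the ranking $\sigma_{W,w}(o,y)$ is consistent with the point $o$, and $\sigma_{W,w}(y,o)$ is consistent with the point $x_y$.
\item $\delta(x_y,o)=1$, $\delta(x_y,w)=5$ and $\delta(o,w)=6$, and no distance exceeds $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We classify the pairs of distinct alternatives.
\begin{itemize}
\item The \emph{short} pairs are $\{o,z\}$ for $z\notin W$, and $\{y,z\}$ for $y\in Y\setminus W$ and $z\succ_y o$.
\item The \emph{long} pairs are $\{w,o\}$ and, if $w\in Y$, all $\{w,z\}$ with $o\succ_w z$.
\end{itemize}
Every long pair contains $w$, and by (T1) no short pair does. Give distance $2$ to short pairs, $6$ to long pairs, and $4$ to all other pairs. The triangle inequality could fail only on a triangle with sides $6,2,2$. But then $w$ would belong to a short pair, so $\delta$ is a metric on $A$.

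For (a), note that by (T2) no long pair contains a member of $Y\setminus\{w\}$. Also, by (T1), a short pair $\{y,z\}$ of the second kind has $z\notin Y$. There are therefore three cases, and in each of them $\succ_y$ is consistent with $y$.
\begin{itemize}
\item If $y\in Y\setminus W$, its distance to another alternative $z$ is $2$ when $z\succeq_y o$, and $4$ otherwise.
\item If $y\in Y\cap W$ and $y\ne w$, its distance to every other alternative is $4$.
\item If $y=w$, its distance to another alternative $z$ is $4$ when $z\succ_w o$, and $6$ otherwise.
\end{itemize}

Next, put the points $x_y$ at distance $2$ from one another, and for $z\in A$ set
\[
\delta(x_y,z)=\begin{cases}1&\text{if }z\in\{y,o\},\\5&\text{if }z=w,\\3&\text{otherwise.}\end{cases}
\]
For distinct $a,b\in A$, we need $\delta(a,b)$ to lie between the absolute difference and the sum of $\delta(x_y,a)$ and $\delta(x_y,b)$. For $\{a,b\}=\{y,o\}$, the difference is $0$, the sum is $2$, and $\delta(a,b)=2$. For a pair containing $w$, the difference is at most $4$, the sum is at least $6$, and $\delta(a,b)\in\{4,6\}$. For any other pair, the difference is at most $2$, the sum is at least $4$, and $\delta(a,b)\in\{2,4\}$. Triangles with two new points are valid because $|\delta(x_y,z)-\delta(x_{y'},z)|\le2\le\delta(x_y,z)+\delta(x_{y'},z)$, and triangles with three are equilateral. Thus $\delta$ is a metric and (c) holds.

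Finally, $o$ has distance $2$ to the other alternatives outside $W$, distance $4$ to $W\setminus\{w\}$, and distance $6$ to $w$. Together with the definition of $\delta(x_y,\cdot)$, this gives (b).
\end{proof}

We want districts with one agent at $o$ and one at $x_y$ to elect $y$. Fix an ordinal mechanism with finite distortion and an integer $k\ge2$. For $a<b$ outside $W$, the \emph{duel} of $a$ and $b$ under $(W,w)$ is the district whose first agent has ranking $\sigma_{W,w}(a,b)$ and whose second agent has ranking $\sigma_{W,w}(b,a)$. By Lemma~\ref{lem:top}, its representative is $a$ or $b$. We say that the representative \emph{beats} the other alternative under $(W,w)$. For each fixed $(W,w)$, this is a bias tournament in the sense of \citet{AKNPS25}.

\begin{lemma}\label{lem:structure}
If $m$ is sufficiently large in terms of $k$, then $A$ contains pairwise disjoint sets $Y=\{y_1,\dots,y_k\}$ and $X_0,\dots,X_{k+1}$, with $|X_0|=\dots=|X_k|=2k$ and $|X_{k+1}|=k$, such that the following hold:
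\begin{enumerate}[label=(\roman*)]
\item For every $j\in\{1,\dots,k\}$ and $w\in\{y_j\}\cup X_{k+1}$, there is an $i\in\{0,\dots,k\}$ such that every member of $Y\setminus\{y_j\}$ beats every member of $X_i$ under $(\{y_j,w\},w)$.
\item For every $i\in\{0,\dots,k\}$, there is an $s(i)\in\{i+1,\dots,k+1\}$ such that, for all $w\in X_i$ and $o\in X_{s(i)}$, at least $k-1$ members of $Y$ beat $o$ under $(\{w\},w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Color each triple of alternatives with three bits. For each of the three positions that $w$ can take in the sorted triple, record whether the smaller or the larger of the other two alternatives wins their duel under $(\{w\},w)$. Similarly, color each quadruple with twelve bits. For each choice of distinct positions for $e$ and $w$, record the result of the duel of the other two under $(\{e,w\},w)$. Two applications of Lemma~\ref{lem:ramsey} give a set $X$ of size $2k(k+2)$ on which both colorings are constant. Thus $X$ is \emph{homogeneous}: for $a,b,e,w\in X$, where $e=w$ is allowed, whether $a$ beats $b$ under $(\{e,w\},w)$ depends only on the relative order of $a,b,e,w$.

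Homogeneity holds equally for the reverse of $<$. We can therefore choose $\lhd$ to be either $<$ or its reverse so that, on $X$,
\begin{equation}\label{eq:across}
a\lhd w\lhd b\quad\Longrightarrow\quad a\text{ beats }b\text{ under }(\{w\},w).
\end{equation}
The duels themselves are still defined by $<$. Split $X$ into consecutive pieces of the required sizes,
\[
X_0\lhd y_1\lhd X_1\lhd y_2\lhd\dots\lhd y_k\lhd X_k\lhd X_{k+1}.
\]
Below, ``earlier'' and ``later'' refer to $\lhd$.

For (i), let $J^-$ and $J^+$ be the parts of $X\setminus X_{k+1}$ before and after $y_j$, and consider duels under $(\{y_j,w\},w)$. All members of $J^-$ have the same position relative to $y_j$ and $w$, and so do all members of $J^+$. By homogeneity, one of these two sets, call it $J$, has each of its members beaten by each member of the other. Within $J$, either the earlier alternative always wins or the later one always wins. The interval $J$ begins and ends with one of the sets $X_0,\dots,X_k$. Take $X_i$ to be the last of these sets in $J$ in the former case, and the first in the latter case. Every member of $X_i$ is then beaten by all of $Y\setminus\{y_j\}$, whether inside or outside $J$.

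For (ii), let $w\in X_i$. By \eqref{eq:across}, every $y\lhd w$ beats every $o$ with $w\lhd o$. Among alternatives after $w$, either the earlier one always wins under $(\{w\},w)$ or the later one always does, and which of these holds is independent of $w$. In the former case, take $s(i)=k+1$; then all of $Y$ beats $o$. In the latter case, take $s(i)=i+1$; then only a member of $Y$ between $w$ and $o$ can fail to beat $o$, and there is at most one such member.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every ordinal distributed mechanism has $(\AVG\circ\AVG)$-distortion at least $11$ and $(\AVG\circ\MAX)$-distortion at least $7$. More precisely, if its distortion for the objective is finite, then for every $k\ge2$ there is an instance with $k$ districts of two agents each on which its ratio is at least
\[
\frac{11(k-1)}{k+11}\ \text{ for }\AVG\circ\AVG,\qquad\qquad\frac{7(k-1)}{k+5}\ \text{ for }\AVG\circ\MAX.
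\]
\end{theorem}

\begin{proof}
Take the sets given by Lemma~\ref{lem:structure}, and let $X$ be their union. We first fix one input to the over-districts rule. We then show that, whatever the winner on this input is, some instance produces this input and has a large ratio.

Name the alternatives so that $X_i=\{p_{i,j},q_{i,j}:1\le j\le k\}$ for $0\le i\le k$, and $X_{k+1}=\{q_{k+1,j}:1\le j\le k\}$. Define
\[
P_j=\{p_{0,j},\dots,p_{k,j}\},\qquad Q_j=\{q_{0,j},\dots,q_{k+1,j}\},
\]
where $j$ is read modulo $k$. Give $y_j$ the ranking
\begin{equation}\label{eq:cycle}
y_j\succ Q_j\succ\underbrace{P_{j-1}\succ Q_{j-1}\succ\dots\succ P_{j+1}\succ Q_{j+1}}_{P_h\,\succ\, Q_h\text{ for }h=j-1,\dots,j-(k-1)}\succ Y\setminus\{y_j\}\succ P_j\succ A\setminus X.
\end{equation}
Each $Q_h$ is listed as $q_{k+1,h}\succ\dots\succ q_{0,h}$, the set $Y\setminus\{y_j\}$ is listed by increasing index, and the other sets are listed according to $<$. Let $w$ be the winner when there are $k$ districts of size two whose representatives are $y_1,\dots,y_k$, with these rankings.

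Suppose first that $w\notin X$. Put any two members of $X$ at distance $1$, and all other pairs of alternatives at distance $L\ge1$. Place both agents of district $j$ at $y_j$, with ranking \eqref{eq:cycle}. By Lemma~\ref{lem:top}, the representatives are $y_1,\dots,y_k$, so $w$ wins. Every district has cost $L$ for $w$ and at most $1$ for $y_1$, and the ratio is arbitrarily large. We may therefore assume that $w\in X$.

We claim that there is a trap $(w,W,o)$ such that at least $k-1$ members of $Y\setminus W$ beat $o$ under $(W,w)$.

\medskip\noindent
{\bf Case 1: $w=y_j$ or $w=q_{k+1,j}$.}
Let $W=\{y_j,w\}$ and $o=p_{i,j}$, with $i$ given by Lemma~\ref{lem:structure}(i). For $h\ne j$, the representative $y_h$ ranks $P_j$ above $Q_j$ and above $Y\setminus\{y_h\}$, which gives (T1). The representative $y_j$ ranks $Y$ above $P_j$, which gives (T2).

\medskip\noindent
{\bf Case 2: $w=p_{i,j}$.}
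Let $W=\{w\}$ and $o=q_{s(i),j+1}$, with $s(i)$ given by Lemma~\ref{lem:structure}(ii). Every representative ranks $Q_{j+1}$ above $P_j$ and above the other representatives. This gives (T1), and (T2) is vacuous.

\medskip\noindent
{\bf Case 3: $w=q_{i,j}$ with $i\le k$.}
Let $W=\{w\}$ and $o=q_{s(i),j}$. Since $s(i)>i$, every representative ranks $o$ above $w$, and it ranks $Q_j$ above the other representatives. Again (T1) holds and (T2) is vacuous.

\medskip
In each case, Lemma~\ref{lem:structure} provides a set $Y'\subseteq Y\setminus W$ of $k-1$ alternatives that beat $o$ under $(W,w)$. This proves the claim. Take the metric of Lemma~\ref{lem:trap}, and form district $h$ as follows.
\begin{itemize}
\item If $y_h\in Y'$, the district is the duel of $y_h$ and $o$ under $(W,w)$. The agent who ranks $o$ first is at $o$, and the other agent is at $x_{y_h}$.
\item For the single $y_h\notin Y'$, both agents are at $y_h$ and share its ranking.
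\end{itemize}
By Lemma~\ref{lem:trap}, the rankings of all agents and representatives are consistent with the metric. District $h$ elects $y_h$, by the choice of $Y'$ or by Lemma~\ref{lem:top}. Hence the winner is $w$.

In each of the $k-1$ duels, the agents have distances $0$ and $1$ to $o$, and distances $6$ and $5$ to $w$. The remaining district has cost at most $6$ for $o$. Therefore
\[
\frac{(\AVG\circ\AVG)(w)}{(\AVG\circ\AVG)(o)}\ge\frac{\frac{11}2(k-1)}{\frac12(k-1)+6}=\frac{11(k-1)}{k+11}.
\]

For $\AVG\circ\MAX$, add a point $o'$ with $\delta(o',z)=1+\delta(o,z)$ for every existing point $z$, and move the agents at $o$ to $o'$. This is again a metric, and all rankings remain consistent. Each duel now has maximum distance $1$ to $o$ and $7$ to $w$. Therefore
\[
\frac{(\AVG\circ\MAX)(w)}{(\AVG\circ\MAX)(o)}\ge\frac{7(k-1)}{(k-1)+6}=\frac{7(k-1)}{k+5}.
\]
Letting $k$ grow completes the proof.
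\end{proof}

The bounds $11$ and $7$ do not depend on how ties are broken. To see this, add $\eta\,\xi(a,b)$ to the distance between any two distinct $a,b\in N\cup A$, where $\eta>0$ and $\xi$ is symmetric with values in $[1,2]$. The result is a metric. Set $\xi(y_j,y_h)=\frac32+\frac{j+h}{8k}$, which agrees with the order of $Y\setminus\{y_j\}$ in \eqref{eq:cycle}. Every other pair occurs in the ranking of at most one agent or representative, so $\xi$ can be chosen to increase strictly along all these rankings. They are then induced by strict inequalities, and the ratios converge to the original ones as $\eta\to0$.

\subsection{Cardinal Mechanisms}
On the line, cardinal mechanisms achieve distortion $1+\sqrt2$ for $\MAX\circ G$ \citep{AFV22}. In general metrics, three alternatives already rule out any improvement on $3$.

\begin{theorem}\label{thm:cardinal}
For $G\in\{\AVG,\MAX\}$, every cardinal distributed mechanism has $(\MAX\circ G)$-distortion at least $3$, even with three alternatives and at most two agents.
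\end{theorem}

\begin{proof}
Let $A=\{a,b,c\}$, with all pairwise distances equal to $2$. For each nonempty $S\subseteq A$, add a point $x_S$ at distance $1$ from the members of $S$ and $3$ from the other alternatives. Put the added points at distance $2$ from one another. Every triangle is equilateral or has sides $(2,u,u')$ with $u,u'\in\{1,3\}$, so this is a metric. All districts will have one agent, so the choice of $G$ does not matter.

Suppose that a mechanism has distortion less than $3$, and let $f(S)$ be the representative of an agent at $x_S$. The single-district instance shows that $f(S)\in S$. Write $(S,T)$ for the instance whose first district has its agent at $x_S$ and whose second has its agent at $x_T$. If $S\cap T=\{z\}$, then $z$ has cost $1$ and the other alternatives have cost $3$, so $z$ must win.

Rename the alternatives so that $f(A)=a$ and $f(\{b,c\})=b$. There are two possibilities.
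\begin{itemize}
\item If $f(\{a,c\})=a$, the instances $(A,\{b\})$ and $(\{a,c\},\{b,c\})$ both have representatives $(a,b)$, but their winners must be $b$ and $c$, respectively.
\item If $f(\{a,c\})=c$, the instances $(\{a\},\{a,c\})$ and $(A,\{c\})$ both have representatives $(a,c)$, but their winners must be $a$ and $c$, respectively.
\end{itemize}
Either way, the over-districts rule would have two different outputs on the same input.
\end{proof}

\section{Extensions and Generalizations}\label{sec:extensions}

\subsection{Cardinal Mechanisms that Select a Representative}
It remains to prove the cardinal lower bound of $5$ in Table~\ref{table:results}. Lemma~\ref{lem:top} has no analogue here, since a mechanism with distortion below $5$ may represent an agent by an alternative three times as far away as her favorite. We therefore use a space in which both kinds of choice can be exploited.

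\begin{theorem}\label{thm:five}
For $G\in\{\AVG,\MAX\}$, every cardinal representative-selecting mechanism has $(\AVG\circ G)$-distortion at least $5$, even with single-agent districts.
\end{theorem}

\begin{proof}
Fix a prime $q\ge5$, and let $\ell$ be sufficiently large in terms of $q$. Let $\Gamma$ be the bipartite incidence graph of the points and hyperplanes of the $\ell$-dimensional projective space over $\mathbb F_q$. Each side has $v=\frac{q^{\ell+1}-1}{q-1}$ vertices, and each vertex has degree $\Delta=\frac{q^\ell-1}{q-1}\ge\frac v{q+1}$. We use two properties of $\Gamma$.
\begin{enumerate}[label=(P\arabic*),leftmargin=3.5em]
\item Two distinct vertices on the same side have $\frac{q^{\ell-1}-1}{q-1}$ common neighbors. This number lies between $1$ and $\Delta/q$.
\item Every complete bipartite subgraph has at most $v$ edges. Indeed, if its points span a vector space of dimension $r$, then it has at most $\frac{q^r-1}{q-1}\cdot\frac{q^{\ell+1-r}-1}{q-1}\le v$ edges.
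\end{enumerate}
The alternatives are the vertices of $\Gamma$. Give each edge length $2$, add its midpoint to the space, and use shortest-path distances. By (P1), distinct vertices on the same side have distance $4$, and nonadjacent vertices on opposite sides have distance $6$. Hence the midpoint of an edge has distance $1$ to its endpoints, $3$ to their other neighbors, and $5$ to all remaining alternatives.

Suppose that a mechanism has distortion less than $5$. By the single-district instance, an agent at the midpoint of an edge has a representative at distance $1$ or $3$. We can thus orient the edge as $(y,o)$ so that the representative is either $y$ (\emph{type I}) or a neighbor of $y$ other than $o$ (\emph{type II}). Classify the edges by their type and by the side that contains $y$. One of the four classes, call it $E$, has at least $v\Delta/4$ edges.

\medskip\noindent
{\bf Case 1: $E$ has type I.}
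Let $k=q$. For a tuple $\vec y$ of vertices on the side from which the edges of $E$ leave, let $C(\vec y)$ be the set of all $o$ such that $(y,o)\in E$ for every entry $y$ of $\vec y$. Summing over all $k$-tuples and using convexity gives
\[
\sum_{\vec y}|C(\vec y)|=\sum_o|\{y:(y,o)\in E\}|^k\ge v(\Delta/4)^k>kv^k,
\]
where the last inequality holds as soon as $v>k(4q+4)^k$.

Write $\vec y_{-i}$ for $\vec y$ without its $i$-th entry, and call $\vec y$ \emph{blocked at $i$} if $y_i$ is adjacent in $\Gamma$ to every member of $C(\vec y_{-i})$. Fix $i$ and $\vec y_{-i}$. The choices of $y_i$ that make the tuple blocked at $i$ form a complete bipartite subgraph with $C(\vec y_{-i})$. Since $C(\vec y)\subseteq C(\vec y_{-i})$, property (P2) shows that these tuples contribute at most $v$ to the sum. All blocked tuples together thus contribute at most $k\cdot v^{k-1}\cdot v=kv^k$. Consequently, some tuple $(y_1,\dots,y_k)$ is not blocked at any index.

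Given these representatives and districts of size one, the mechanism selects some $y_i$. Choose $o\in C(\vec y_{-i})$ that is not adjacent to $y_i$. For $h\ne i$, place the agent of district $h$ at the midpoint of $(y_h,o)$; her representative is $y_h$. Place the agent of district $i$ at $y_i$; her representative is $y_i$, as the distortion is finite. The winner $y_i$ has total cost $5(k-1)$, whereas $o$ has total cost $(k-1)+6$. The ratio is at least $5(q-1)/(q+5)$.

\medskip\noindent
{\bf Case 2: $E$ has type II.}
Some vertex $o$ has at least $\Delta/4$ incoming edges $(y,o)\in E$. Create a district with one agent at the midpoint of each of them, so that $o$ has cost $1$. The winner $w$ is a representative, so it lies on the same side as $o$ and differs from $o$. The midpoint of $(y,o)$ has distance $5$ to $w$ unless $y$ is a common neighbor of $o$ and $w$, in which case the distance is $3$. By (P1), this exception affects at most a $4/q$ fraction of the districts. The ratio is at least $5-8/q$.

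\medskip
Both bounds tend to $5$ as $q$ grows, which is a contradiction.
\end{proof}

\subsection{Instances of Polynomial Size}
Ramsey's theorem makes the number of alternatives in Theorem~\ref{thm:main} very large. For $\AVG\circ\AVG$, larger districts let us replace it by an averaging argument, so that distortion $11-\varepsilon$ is forced by instances of size polynomial in $1/\varepsilon$.

\begin{theorem}\label{thm:poly}
Let $t\ge40$ be an integer. Every ordinal mechanism with finite $(\AVG\circ\AVG)$-distortion has ratio at least $\frac{11t-26}{t+14}$ on some instance with $t^4$ alternatives and at most $t^4$ districts of $t$ agents each.
\end{theorem}

\begin{proof}
Let $m=t^4$, and partition $A$ into blocks $B_1,\dots,B_t$ of size $m/t$, with indices read modulo $t$. A \emph{scenario} is a pair $(j,w)$ with $1\le j\le t$ and $w\in A$. Fix a scenario, and let $W=B_j\cup\{w\}$ and $U=A\setminus W$.

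For $a<b$ in $U$, consider the district whose first $s$ agents have ranking $\sigma_{W,w}(a,b)$ and whose other $t-s$ agents have ranking $\sigma_{W,w}(b,a)$. By Lemma~\ref{lem:top}, it always elects $a$ or $b$; it elects $b$ for $s=0$ and $a$ for $s=t$. Choose $s$ such that it elects $b$ for $s-1$ and $a$ for $s$. Set $\theta(a,b)=s/t$ and $\theta(b,a)=(t-s+1)/t$, so that
\[
\theta(a,b)+\theta(b,a)=1+\frac1t.
\]
For all distinct $y,o\in U$, we now have a district of size $t$ that elects $y$, in which a fraction $\theta(y,o)$ of the agents have ranking $\sigma_{W,w}(y,o)$ and the rest have ranking $\sigma_{W,w}(o,y)$.

Let $H(o)=\sum_{y\in U\setminus\{o\}}\theta(y,o)$. The average of $H$ over $U$ is $(|U|-1)\frac{t+1}{2t}\le m\frac{t+1}{2t}$. Call $o\in U$ \emph{cheap} for the scenario if $H(o)\le m\frac{t+2}{2t}$. By Markov's inequality, the number of cheap alternatives is at least
\[
\frac{|U|}{t+2}\ge\frac{m(1-2/t)}{t+2}\ge\frac m{2t}.
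\]
Choose disjoint sets $O_1,\dots,O_t\subseteq A$ of size $t^2$ uniformly at random. The probability that $O_{j+1}$ contains no cheap alternative for $(j,w)$ is at most $(1-\frac1{2t})^{t^2}\le e^{-t/2}$. There are $t^5$ scenarios, and $t^5e^{-t/2}<1$ for $t\ge40$. Hence we can fix these sets so that, for every scenario $(j,w)$, the set $O_{j+1}$ contains a cheap alternative.

Let $Y=A\setminus\bigcup_jO_j$, so that $|Y|=m-m/t$. Give each $y\in Y\cap B_h$ the ranking
\[
y\succ O_h\succ O_{h-1}\succ\dots\succ O_{h+2}\succ Y\setminus\{y\}\succ O_{h+1},
\]
where each set is listed according to $<$. Let $w$ be the winner when each $y\in Y$ represents one district of size $t$. Let $j$ be the index with $w\in O_j$ or $w\in Y\cap B_j$. From now on we work in the scenario $(j,w)$, and we choose a cheap $o\in O_{j+1}$.

Every $y\in Y\setminus W$ lies in a block other than $B_j$, so it ranks $O_{j+1}$ above $O_j$ and above $Y\setminus\{y\}$. If $w\in Y$, then $w$ ranks $O_{j+1}$ last. Thus $(w,W,o)$ is a trap, and we take the metric of Lemma~\ref{lem:trap}.

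For $y\in Y\setminus W$, use the district constructed above for the pair $(y,o)$. Place the agents who rank $y$ first at $x_y$, and the others at $o$. This district elects $y$, and has cost $\theta(y,o)$ for $o$ and $6-\theta(y,o)$ for $w$. For each of the at most $m/t$ alternatives $y\in Y\cap W$, place $t$ agents at $y$, with the ranking of $y$. This district elects $y$ and has cost at most $6$ for $o$. The winner is therefore $w$, and
\begin{align*}
\sum_d c_d(o)&\le H(o)+\frac{6m}t\le m\cdot\frac{t+14}{2t},\\
\sum_d c_d(w)&\ge6\Big(m-\frac{2m}t\Big)-H(o)\ge m\cdot\frac{11t-26}{2t}.\qedhere
\end{align*}
\end{proof}

\subsection{More General Objectives}
The power means $F_r(c_1,\dots,c_k)=\big(\frac1k\sum_dc_d^r\big)^{1/r}$ interpolate between $\AVG$ at $r=1$ and $\MAX$ as $r\to\infty$. The optimal ordinal distortion does not interpolate in the same way: it keeps its value at $r=1$ for every finite $r$.

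\begin{corollary}
For every $1\le r<\infty$, the optimal distortion of ordinal mechanisms is $11$ for $F_r\circ\AVG$ and $7$ for $F_r\circ\MAX$, whether or not they are required to be representative-selecting.
\end{corollary}

\begin{proof}
By \eqref{eq:triangle} and \eqref{eq:matching}, the mechanisms of Section~\ref{sec:upper} satisfy $c_d(w)\le(\alpha+\rho)c_d(o)+\rho\,c_{\pi(d)}(o)$ for every alternative $o$. Minkowski's inequality then gives distortion at most $\alpha+2\rho$, which is $11$ for $G=\AVG$ and $7$ for $G=\MAX$.

For the lower bounds, Lemma~\ref{lem:top} and the case $w\notin X$ in the proof of Theorem~\ref{thm:main} apply unchanged. In the remaining instances of that proof, $k-1$ districts have costs $(c_d(o),c_d(w))$ equal to $(\frac12,\frac{11}2)$ for $G=\AVG$, or to $(1,7)$ for $G=\MAX$. The last district has costs at most $6$, so its effect on $F_r$ vanishes as $k\to\infty$.
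\end{proof}

\section{Open Problems}
Table~\ref{table:results} determines the worst-case distortion of deterministic mechanisms, but several finer questions remain. We do not know the exact optimum for a given number of districts or alternatives. In particular, it is open whether polynomially many alternatives suffice to force distortion $7-\varepsilon$ for $\AVG\circ\MAX$.

Our ordinal lower bounds use the fact that the mechanism sees the rankings of agents and representatives only, and that all districts apply the same rule. It would be interesting to know how much is gained if the rankings of all alternatives are public, or if different districts may use different rules. Finally, our constructions are not Euclidean, and they leave open the optimal distortion in Euclidean spaces of dimension at least two.

\begin{thebibliography}{99}

\bibitem[Abam et~al.(2025)]{AKNPS25}
M.~A. Abam, D.~Kareshki, M.~Nilipour, M.~H. Paydar, and M.~Seddighin.
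Tight bounds on the distortion of randomized and deterministic distributed voting.
In \emph{Advances in Neural Information Processing Systems 38 (NeurIPS)}, 2025. arXiv:2509.17134.

\bibitem[Anshelevich et~al.(2018)]{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem[Anshelevich et~al.(2022)]{AFV22}
E.~Anshelevich, A.~Filos-Ratsikas, and A.~A. Voudouris.
The distortion of distributed metric social choice.
\emph{Artificial Intelligence}, 308:103713, 2022. arXiv:2107.05456.

\bibitem[Filos-Ratsikas et~al.(2020)]{FMV20}
A.~Filos-Ratsikas, E.~Micha, and A.~A. Voudouris.
The distortion of distributed voting.
\emph{Artificial Intelligence}, 286:103343, 2020.

\bibitem[Filos-Ratsikas and Voudouris(2021)]{FV21}
A.~Filos-Ratsikas and A.~A. Voudouris.
Approximate mechanism design for distributed facility location.
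In \emph{Proceedings of SAGT}, 2021.

\bibitem[Gkatzelis et~al.(2020)]{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proceedings of FOCS}, pages 1427--1438, 2020.

\bibitem[Kizilkaya and Kempe(2022)]{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{Proceedings of IJCAI}, pages 349--355, 2022.

\bibitem[Procaccia and Rosenschein(2006)]{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Proceedings of CIA}, pages 317--331, 2006.

\bibitem[Ramsey(1930)]{R30}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proceedings of the London Mathematical Society}, 30:264--286, 1930.

\bibitem[Voudouris(2023)]{V23}
A.~A. Voudouris.
Tight distortion bounds for distributed metric voting on a line.
\emph{Operations Research Letters}, 51:266--269, 2023.

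\end{thebibliography}

\end{document}
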